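\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\EL}{\mathbb{E}_\Lambda}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\A}[1]{{\bf (#1)}}
\newcommand{\LV}{{\bf (}$\mathcal{L}_V${\bf )}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian Estimates for Ergodic Approximations by Conditioning]{A First Moment Proof of the Gaussian Estimates for the Recursive Approximation of an Invariant Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

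\begin{abstract}
We give a short proof of the non-asymptotic Gaussian bounds of Honor\'e, Menozzi and Pag\`es for the empirical distribution of a decreasing step Euler scheme, tested against a coboundary of the generator. We condition on the deviation event and estimate first moments under the conditioned law, so that the discretization remainders only have to be added up. The unbiased and biased regimes then follow from a single inequality. Used twice, the same inequality gives the improved variance available when a squared norm of the diffusion coefficient is a coboundary. We finally show that a restriction left implicit in the original statement of the biased case cannot be dropped.
\end{abstract}

\keywords{Invariant distribution, Euler scheme with decreasing step, Gaussian concentration, change of measure, Lyapunov function}
\maketitle

\section{Introduction}

\subsection{Setting}
This article deals with the error made when the invariant distribution $\nu$ of
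\begin{equation}\label{sde}
dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dW_t
\end{equation}
is computed from one simulated path. Here $W$ is an $r$-dimensional Brownian motion, and $b:\R^d\to\R^d$, $\sigma:\R^d\to\R^d\otimes\R^r$ are Lipschitz continuous. With $\Sigma:=\sigma\sigma^*$, the generator is
\[
\cA\varphi=\langle b,\nabla\varphi\rangle+\tfrac12\Tr(\Sigma D^2\varphi).
\]
Given positive steps $\gamma_k\downarrow0$ and innovations $(U_k)_{k\ge1}$, the algorithm of Lamberton and Pag\`es \cite{LP02} reads
\begin{equation}\label{scheme}
X_k=X_{k-1}+\gamma_kb(X_{k-1})+\sqrt{\gamma_k}\,\sigma(X_{k-1})U_k,\qquad
\nu_n:=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\delta_{X_{k-1}},
\end{equation}
where $\Gamma_n:=\gamma_1+\dots+\gamma_n\to+\infty$. If $f-\nu(f)=\cA\varphi$ is a \emph{coboundary}, the error $\nu_n(f)-\nu(f)$ equals $\nu_n(\cA\varphi)$.

Honor\'e, Menozzi and Pag\`es \cite[Theorem 2]{HMP20} proved that $\sqrt{\Gamma_n}\,\nu_n(\cA\varphi)$, corrected by a bias for critical steps, satisfies a Gaussian deviation bound at every rank $n$, with a variance that tends to $\|\sigma\|_\infty^2\|\nabla\varphi\|_\infty^2$. Our purpose is to give a simpler proof of this theorem.

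\subsection{Assumptions and Related Results}
We keep the labels of \cite{HMP20}, and write \A{A} for the following set of conditions.

\subsection*{Hypotheses}
\begin{trivlist}
\item[\A{C1}] $\E[\exp(\lambda|X_0|^2)]<+\infty$ for some $\lambda>0$.

\item[\A{GC}] The $U_k$ are i.i.d. with law $\mu$ and independent of $X_0$. The moments of $\mu$ of order at most three are those of $\mathcal N(0,I_r)$. For every $1$-Lipschitz $g:\R^r\to\R$ and every $\lambda>0$,
\[
\E\big[\exp\big(\lambda g(U_1)-\lambda\E[g(U_1)]\big)\big]\le\exp(\lambda^2/2).
\]

\item[\A{C2}] $\|\sigma\|_\infty:=\sup_x\|\sigma(x)\|<+\infty$, where $\|\cdot\|$ is the operator norm.

\item[\LV] There is a $\mathcal C^2$ function $V:\R^d\to[v^*,+\infty)$, $v^*>0$, tending to $+\infty$ at infinity, with $\|D^2V\|_\infty<+\infty$, and there are constants $C_V,\alpha_V>0$, $\beta_V\ge0$ such that
\[
|\nabla V|^2+|b|^2\le C_VV,\qquad \cA V\le-\alpha_VV+\beta_V .
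\]

\item[\A{U}] Equation \eqref{sde} has exactly one invariant distribution $\nu$.

\item[\A{S}] $\gamma_kC_V\|D^2V\|_\infty\le\alpha_V/2$ for all $k\ge1$. (A second upper bound on the steps is imposed in \cite{HMP20}. We do not need it.)
\end{trivlist}

The almost sure convergence of $\nu_n$ and the central limit theorem for $\nu_n(\cA\varphi)$ go back to \cite{LP02}. The non-asymptotic proof in \cite{HMP20} writes $\Gamma_n\nu_n(\cA\varphi)$ as a martingale plus remainders and bounds the Laplace transform of this sum. The martingale is handled by a conditional use of \A{GC}, as in Frikha and Menozzi \cite{FM12}. Most of the work goes into the remainders. H\"older's inequality splits the Laplace transform into as many as four factors, which are estimated separately with the help of an induction on $\E[\exp(\lambda V(X_n))]$. The H\"older exponents are then tuned as functions of $n$ to recover the right variance. Later on, Honor\'e \cite{Hon20} reached the exact asymptotic variance, for a restricted range of deviations and under a further coboundary assumption, and Gloter, Honor\'e and Loukianova \cite{GHL20} treated diffusions with jumps. We know of no other proof of \cite[Theorem 2]{HMP20}.

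We start from the same Taylor decomposition, which defines the bias and which we prove again, but we never take its Laplace transform. We take its \emph{mean conditionally on the deviation event}. Since this operation is linear, the martingale does not have to be decoupled from the remainders. No exponential moment of a remainder is estimated and no exponent is tuned. The stability of the scheme enters through a linear inequality between the conditional means of the $V(X_k)$.

The idea of conditioning on the event to be estimated is classical. It is the starting point of Marton's method \cite{Mar86,Mar96}. The passage from conditional means to tail bounds can be found in Massart \cite[Chapter 2]{Mas07}, and the underlying duality with Laplace transforms in Bobkov and G\"otze \cite{BG99}. For dependent sequences, the method is usually combined with a contraction or a Lipschitz property of the transitions; see Djellout, Guillin and Wu \cite{DGW04} and, for transport-entropy inequalities satisfied by discretization schemes, Fathi and Frikha \cite{FF13}. Assumption \A{A} does not provide a contraction. What we add is the observation that the usual Lyapunov argument survives the conditioning, and that it then controls all the remainders at once. Neither couplings nor entropy are needed, only Jensen's inequality.

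The results are stated in Section \ref{MR}, and Section \ref{PROOF} contains the proof of the concentration theorem. Section \ref{COB} applies the same argument to the improved variance of \cite[Theorem 3]{HMP20}. Section \ref{CEX} gives a counterexample concerning the range of deviations.

\subsection{Notations}
We set $\Gamma_n^{(\ell)}:=\sum_{k=1}^n\gamma_k^\ell$ and $\F_k:=\sigma(X_0,U_1,\dots,U_k)$. We write $u_n\asymp v_n$ if $u_n/v_n$ stays between two positive constants. Derivatives are seen as multilinear forms and measured in operator norm. For $\beta\in(0,1]$, the space $\mathcal C^{3,\beta}$ consists of the $\mathcal C^3$ functions $\varphi:\R^d\to\R$ whose derivatives of order $1,2,3$ are bounded and for which $D^3\varphi$ has a finite $\beta$-H\"older constant $[\varphi^{(3)}]_\beta$.

The letter $C$ denotes a positive constant whose value may vary. It may depend on $b,\sigma,V,\varphi$, on the step sequence and on the laws of $X_0$ and $U_1$. It never depends on a time index, on the deviation level $a$, or on the event on which we condition.

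By \A{GC} applied to $g=|\cdot|$, we have $\P[|U_1|\ge\E|U_1|+t]\le e^{-t^2/2}$ for $t>0$. Since $V(x)\le C(1+|x|^2)$, it follows from this and \A{C1} that
\begin{equation}\label{integ}
\E\big[e^{c|U_1|^2}\big]+\E\big[e^{cV(X_0)}\big]<+\infty\quad\text{for some }c>0 .
\end{equation}
By induction, each $X_k$ has moments of all orders. This justifies the expectations written below.

\section{Main results}\label{MR}

\subsection{Non-asymptotic Gaussian concentration}
Let $\varphi\in\mathcal C^{3,\beta}$. For $\gamma>0$ and $x\in\R^d$, put $y:=x+\gamma b(x)$, $Z:=\sqrt\gamma\,\sigma(x)U_1$ and
\begin{equation}\label{rem}
\begin{split}
R^b_\gamma(x)&:=\gamma^2\int_0^1(1-t)\,D^2\varphi\big(x+t\gamma b(x)\big)\,b(x)^{\otimes2}\,dt,\\
R^\Sigma_\gamma(x)&:=\frac\gamma2\,\Tr\Big(\big(D^2\varphi(y)-D^2\varphi(x)\big)\Sigma(x)\Big),\\
R^U_\gamma(x)&:=\int_0^1(1-t)t\int_0^1\E\big[D^3\varphi(y+utZ)\,Z^{\otimes3}\big]\,du\,dt .
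\end{split}
\end{equation}
With $R_\gamma:=R_\gamma^b+R_\gamma^\Sigma+R_\gamma^U$, the bias introduced in \cite{HMP20} is
\[
\cB_{n,\beta}:=\frac1{\sqrt{\Gamma_n}}\sum_{k=1}^nR^U_{\gamma_k}(X_{k-1})\quad\text{if }\beta<1,\qquad
\cB_{n,1}:=\frac1{\sqrt{\Gamma_n}}\sum_{k=1}^nR_{\gamma_k}(X_{k-1}).
\]
We take $\gamma_k\asymp k^{-\theta}$ with $\theta\in[\frac1{2+\beta},1]$, and define a normalized error $T_n$ and a rate $\delta_n$ as follows.

\smallskip
\noindent$(a)$ \textbf{Unbiased Case}, $\theta>\frac1{2+\beta}$:
\[
T_n:=\sqrt{\Gamma_n}\,\nu_n(\cA\varphi),\qquad \delta_n:=\big(1+\Gamma_n^{(\frac{3+\beta}2)}\big)/\sqrt{\Gamma_n}.
\]
\noindent$(b)$ \textbf{Biased Case}, $\theta=\frac1{2+\beta}$:
\[
T_n:=\sqrt{\Gamma_n}\,\nu_n(\cA\varphi)+\cB_{n,\beta},\qquad
\delta_n:=\begin{cases}(1+\Gamma_n^{(2)})/\sqrt{\Gamma_n}&\text{if }\beta<1,\\ 1/\sqrt{\Gamma_n}&\text{if }\beta=1.\end{cases}
\]
In each case $\delta_n\to0$, because $\Gamma_n^{(\ell)}/\sqrt{\Gamma_n}\to0$ whenever $(2\ell-1)\theta>1$.

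\begin{theo}\label{main}
Assume \A{A}. Let $\beta\in(0,1]$, and let $\varphi\in\mathcal C^{3,\beta}$ satisfy $\|\sigma\|_\infty\|\nabla\varphi\|_\infty>0$ and
\begin{equation}\label{GV}\tag{$\mathbf{G_V}$}
|\varphi|\le C_{V,\varphi}(1+\sqrt V)
\end{equation}
for some constant $C_{V,\varphi}$. In both cases $(a)$ and $(b)$, there is a constant $K>0$ such that, for all $n\ge1$, the bound
\begin{equation}\label{bound}
\P\big[|T_n|\ge a\big]\le2C_n\exp\Big(-c_n\frac{a^2}{2\|\sigma\|_\infty^2\|\nabla\varphi\|_\infty^2}\Big),
\qquad c_n:=\frac1{(1+\varepsilon_n)^2},\quad C_n:=e^{1-c_n},
\end{equation}
holds in the following ranges.
\begin{itemize}
\item[(i)] If $\langle\nabla\varphi,b\rangle$ is Lipschitz continuous, or if $(\beta,\theta)=(1,\frac13)$, it holds for every $a>0$, with $\varepsilon_n:=K\sup_{j\ge n}\delta_j$.
\item[(ii)] Otherwise, for any positive sequence $\chi_n\to0$, it holds for $0<a\le\chi_n\sqrt{\Gamma_n}/\Gamma_n^{(2)}$, with $\varepsilon_n:=K\sup_{j\ge n}(\delta_j+\chi_j)$.
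\end{itemize}
In particular $c_n\uparrow1$ and $C_n\downarrow1$, with $c_n>0$ and $C_n<e$ from the first rank on.
\end{theo}

The constant $K$ can be computed by following the proof. The statement of \cite[Theorem 2]{HMP20} ends with a description of the bias. It plays no role in \eqref{bound}, so we record it separately. Set
\[
\kappa_\beta:=\frac{[\varphi^{(3)}]_\beta\,\|\sigma\|_\infty^{3+\beta}\,\E[|U_1|^{3+\beta}]}{(1+\beta)(2+\beta)(3+\beta)} .
\]

\begin{prop}[Behavior of the bias]\label{bias}
Consider case $(b)$ of Theorem \ref{main}.
\begin{itemize}
\item[(1)] If $\beta<1$, then $|\cB_{n,\beta}|\le\kappa_\beta\Gamma_n^{(\frac{3+\beta}2)}/\sqrt{\Gamma_n}$. The ratio $\Gamma_n^{(\frac{3+\beta}2)}/\sqrt{\Gamma_n}$ is $\asymp1$, and it has a positive limit if $k^\theta\gamma_k$ converges.
\item[(2)] If $\beta=1$, then $\sup_n\E[\exp(\lambda|\cB_{n,1}|)]<+\infty$ for some $\lambda>0$.
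\item[(3)] If $\beta=1$, $\varphi\in\mathcal C^4$ and $\Gamma_n^{(2)}/\sqrt{\Gamma_n}\to\widetilde\gamma$, then $\cB_{n,1}\to-\widetilde\gamma m$ a.s., where $m:=-\nu(\Psi)$ and
\[
\Psi:=\tfrac12D^2\varphi\,b^{\otimes2}+\int_{\R^r}\Big(\tfrac12D^3\varphi\,\big(b\otimes(\sigma u)^{\otimes2}\big)+\tfrac1{24}D^4\varphi\,(\sigma u)^{\otimes4}\Big)\mu(du).
\]
\end{itemize}
\end{prop}

\begin{remark}[Comparison with the original statement]\label{compare}
Theorem \ref{main} and Proposition \ref{bias} together give \cite[Theorem 2]{HMP20}, with one necessary correction. In case $(b)$ with $\beta<1$, the statement in \cite{HMP20} does not repeat the alternative (i)/(ii), although the proof given there goes through the same remainder estimates as case $(a)$. Read literally, it would claim \eqref{bound} for all $a>0$ with no condition on $\langle\nabla\varphi,b\rangle$. Section \ref{CEX} shows that this is false.

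We have also made two conventions explicit in Proposition \ref{bias}. The existence of the deterministic limits does not follow from $\gamma_k\asymp k^{-\theta}$ alone. In $\kappa_\beta$, the H\"older constant is taken in operator norm, and it is at most $d^{3/2}$ times the entrywise one.
\end{remark}

\subsection{An improved variance}
The method also gives \cite[Theorem 3]{HMP20}.

\begin{theo}\label{cobord}
Consider case $(a)$ of Theorem \ref{main}. Let $\tn{\cdot}\ge\|\cdot\|$ be a matrix norm with $\nu(\tn\sigma^2)>0$. Suppose that $\tn\sigma^2-\nu(\tn\sigma^2)=\cA\vartheta$ for some $\vartheta\in\mathcal C^{3,\beta}$ satisfying \eqref{GV}. Then, whether or not $\langle\nabla\varphi,b\rangle$ is Lipschitz continuous, the conclusion of {\rm(ii)} holds with $\nu(\tn\sigma^2)$ in place of $\|\sigma\|_\infty^2$, for another constant $K$.
\end{theo}

\section{Proof of the concentration results (Theorem \ref{main})}\label{PROOF}

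\subsection{Strategy}
Let $\Lambda$ be any event of positive probability. We write
\[
\P[\Lambda]=e^{-h},\qquad \EL[\,\cdot\,]:=\E[\,\cdot\,|\,\Lambda].
\]
For $\Lambda=\{T_n\ge a\}$ we have $a\le\EL[T_n]$. An upper bound on $\EL[T_n]$ in terms of $h$ therefore gives a lower bound on $h$, which is what we want. Our tool is Jensen's inequality: for every integrable random variable $\zeta$,
\begin{equation}\label{jensen}
\EL[\zeta]\le\log\EL[e^\zeta]\le h+\log\E[e^\zeta].
\end{equation}
We will apply $\EL$ to the following decomposition, which comes from \cite{HMP20}.

\begin{lemme}[Decomposition of the empirical measure]\label{decomp}
Let $M_n:=\sum_{k=1}^n\big(\varphi(X_k)-\E[\varphi(X_k)|\F_{k-1}]\big)$. Then
\begin{equation}\label{dec}
\Gamma_n\nu_n(\cA\varphi)=-M_n+\varphi(X_n)-\varphi(X_0)-\sum_{k=1}^nR_{\gamma_k}(X_{k-1}).
\end{equation}
Moreover,
\[
|R^U_\gamma|\le\kappa_\beta\gamma^{\frac{3+\beta}2},\qquad|R^\Sigma_\gamma|\le C\gamma^2\sqrt V,\qquad|R^b_\gamma|\le C\gamma^2V .
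\]
If $\langle\nabla\varphi,b\rangle$ is Lipschitz continuous, then $|R^b_\gamma|\le C\gamma^2\sqrt V$.
\end{lemme}

\subsection{Controls under the conditioned law}
The next lemma says how far the conditioning can move the mean of a martingale. We use it once for $\varphi$ and once for $V$.

\begin{lemme}[Martingale term]\label{mart}
Let $\xi_k:=g_k(X_{k-1},U_k)$, where $g_k$ is a Borel function such that, for each $x$, the map $g_k(x,\cdot)$ is $\mu$-centered and $\ell_k(x)$-Lipschitz, with $\ell_k$ continuous and of at most linear growth. Then, for $0\le j<n$ and $\lambda>0$,
\[
\EL\Big[\sum_{k=j+1}^n\xi_k\Big]\le\frac h\lambda+\frac\lambda2\sum_{k=j+1}^n\EL\big[\ell_k(X_{k-1})^2\big].
\]
\end{lemme}

\begin{lemme}[Lyapunov control]\label{lyap}
We have $\sup_{k\ge0}\EL[V(X_k)]\le C(1+h)$. Consequently, $\sup_{k\ge0}\EL[\sqrt{V(X_k)}]\le C\sqrt{1+h}$.
\end{lemme}

The three lemmas are proved in Section \ref{TEC}.

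\begin{proof}[\bf Proof of Theorem \ref{main}]
Put $s:=\|\sigma\|_\infty\|\nabla\varphi\|_\infty$ and $\rho_n:=\Gamma_n^{(2)}/\sqrt{\Gamma_n}$. Given $X_{k-1}$, the variable $\varphi(X_k)$ is an $s\sqrt{\gamma_k}$-Lipschitz function of $U_k$. By Lemma \ref{mart},
\begin{equation}\label{EM}
\EL[-M_n]\le\inf_{\lambda>0}\Big(\frac h\lambda+\frac\lambda2s^2\Gamma_n\Big)=s\sqrt{2h\Gamma_n}.
\end{equation}
By \eqref{dec}, $\sqrt{\Gamma_n}\,T_n=-M_n+\cR_n$. Here $\cR_n$ consists of $\varphi(X_n)-\varphi(X_0)$ and of the remainders that the bias does not cancel. These are all three remainders in case $(a)$, only $R^b$ and $R^\Sigma$ in case $(b)$ with $\beta<1$, and none in case $(b)$ with $\beta=1$. We bound each term by \eqref{GV} or Lemma \ref{decomp}, and its mean by Lemma \ref{lyap}. Adding up and using $\Gamma_n^{(2)}\le C\Gamma_n^{(\frac{3+\beta}2)}$, we get, for every event $\Lambda$ of positive probability,
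\begin{equation}\label{key}
\EL[T_n]\le s\sqrt{2h}+C\delta_n\sqrt{1+h}+C\rho_n(1+h).
\end{equation}
The last term comes only from the bound $|R_\gamma^b|\le C\gamma^2V$. It is absent in situation (i).

Now take $\Lambda:=\{T_n\ge a\}$ and $z:=a/(s\sqrt2)$. We claim that $\P[\Lambda]\le C_ne^{-c_nz^2}$. This is clear if $\P[\Lambda]\le e^{-z^2}$, so we may assume $h<z^2$. In situation (ii) we have $\rho_n\le C\delta_n$ and $\rho_na\le\chi_n$, whence
\begin{equation}\label{range}
\rho_n\sqrt{1+h}\le\rho_n(1+z)\le C(\delta_n+\chi_n).
\end{equation}
Since $a\le\EL[T_n]$, inequality \eqref{key} gives in both situations, for a suitable $K$,
\begin{equation}\label{final}
z\le\sqrt h+\varepsilon_n\sqrt{1+h}.
\end{equation}
Squaring and adding $1$, we obtain $1+z^2\le(1+\varepsilon_n)^2(1+h)$. In other words,
\[
\P[\Lambda]=e^{-h}\le e^{1-c_n}e^{-c_nz^2},
\]
which is the claim. Since $T_n$ is linear in $\varphi$, the same bound for $-\varphi$ controls $\P[T_n\le-a]$.
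\end{proof}

\subsection{Proof of the Technical Lemmas}\label{TEC}

\begin{proof}[\bf Proof of Lemma \ref{decomp}]
With the notations of \eqref{rem}, $Z$ is centered with covariance $\gamma\Sigma(x)$. Taylor's formula thus gives
\begin{align*}
R^b_\gamma(x)&=\varphi(y)-\varphi(x)-\gamma\langle\nabla\varphi(x),b(x)\rangle,\\
R^U_\gamma(x)&=\E[\varphi(y+Z)]-\varphi(y)-\tfrac\gamma2\Tr\big(D^2\varphi(y)\Sigma(x)\big).
\end{align*}
Hence $R_\gamma(x)=\E[\varphi(y+Z)]-\varphi(x)-\gamma\cA\varphi(x)$. Taking $(\gamma,x)=(\gamma_k,X_{k-1})$ and summing over $k$ yields \eqref{dec}.

The bounds on $R^b_\gamma$ and $R^\Sigma_\gamma$ follow from \eqref{rem}, since $D^2\varphi$ is bounded and Lipschitz and $|b|^2\le C_VV$. As $\E[Z^{\otimes3}]=0$, we may subtract $D^3\varphi(y)$ from $D^3\varphi(y+utZ)$ in \eqref{rem}. Therefore
\[
|R^U_\gamma(x)|\le[\varphi^{(3)}]_\beta\,\E[|Z|^{3+\beta}]\int_0^1(1-t)t^{1+\beta}dt\int_0^1u^\beta du\le\kappa_\beta\gamma^{\frac{3+\beta}2}.
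\]
Finally, with $G:=\langle\nabla\varphi,b\rangle$ and $x_t:=x+t\gamma b(x)$,
\[
R^b_\gamma(x)=\gamma\int_0^1\Big(G(x_t)-G(x)+\big\langle\nabla\varphi(x_t),b(x)-b(x_t)\big\rangle\Big)dt .
\]
If $G$ is Lipschitz, the integrand is bounded in absolute value by $C|x_t-x|\le C\gamma\sqrt{V(x)}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{mart}]
Put $\zeta_k:=\lambda\xi_k-\frac{\lambda^2}2\ell_k(X_{k-1})^2$. By \A{GC}, $\E[e^{\zeta_k}|\F_{k-1}]\le1$. Thus $\zeta:=\sum_{k=j+1}^n\zeta_k$ satisfies $\E[e^\zeta]\le1$, and \eqref{jensen} gives $\EL[\zeta]\le h$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lyap}]
Write $V_k:=V(X_k)$, $v_k:=\EL[V_k]$ and $\xi_k:=\sqrt{\gamma_k}\,\langle\sigma^*\nabla V(X_{k-1}),U_k\rangle$. By \LV\ and \A{C2}, $\langle\nabla V,b\rangle\le-\alpha_VV+C$. Taylor's formula and \A{S} then give
\begin{equation}\label{drift}
\begin{split}
V_k-V_{k-1}&\le\gamma_k\langle\nabla V,b\rangle(X_{k-1})+\xi_k+\|D^2V\|_\infty\big(\gamma_k^2C_VV_{k-1}+\gamma_k\|\sigma\|_\infty^2|U_k|^2\big)\\
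&\le-\frac{\alpha_V}2\gamma_kV_{k-1}+C\gamma_k(1+|U_k|^2)+\xi_k .
\end{split}
\end{equation}
We apply Lemma \ref{mart} with $\ell_k^2=\gamma_k\|\sigma\|_\infty^2C_VV$ and $\lambda=\alpha_V/(2C_V\|\sigma\|_\infty^2)$:
\[
\EL\Big[\sum_{k=j+1}^n\xi_k\Big]\le Ch+\frac{\alpha_V}4\sum_{k=j+1}^n\gamma_kv_{k-1}.
\]
So the conditioning uses up only half of the mean reversion in \eqref{drift}. By \eqref{integ} and \eqref{jensen}, $v_0$ and $\EL[|U_k|^2]$ are at most $C(1+h)$. Summing \eqref{drift} and applying $\EL$, we find a level $L=C(1+h)\ge v_0$ such that
\[
v_n\le v_j+L+\frac{\alpha_V}4\sum_{k=j+1}^n\gamma_k(L-v_{k-1}),\qquad0\le j<n .
\]
If $v_n>L$, let $j<n$ be the last index with $v_j\le L$. This index is deterministic. All terms of the sum after the first are negative, so that $v_n\le(2+\alpha_V\gamma_1/4)L$. The bound on $\EL[\sqrt{V_k}]$ follows by concavity.
\end{proof}

The proof of Theorem \ref{main} is now complete.

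\subsection{Behavior of the bias (Proof of Proposition \ref{bias})}
The bound in (1) is contained in Lemma \ref{decomp}. The claims on the ratio follow by comparing sums with integrals, since $1-\frac{3+\beta}2\theta=\frac{1-\theta}2>0$ for $\theta=\frac1{2+\beta}$. For $\beta=1$, the same computation shows that $\rho_n\asymp1$.

Let now $\beta=1$. Since $V\ge v^*$, Lemma \ref{decomp} gives $|R_\gamma|\le C\gamma^2V$. By Lemma \ref{lyap}, $\EL[|\cB_{n,1}|]\le C(1+h)$. The choice $\Lambda=\{|\cB_{n,1}|\ge t\}$ yields $\P[|\cB_{n,1}|\ge t]\le e^{1-t/C}$ for all $t>0$, which proves (2).

Claim (3) is an asymptotic statement, for which \cite{HMP20} refers to the proof of \cite[Theorem 10]{LP02}. We give the argument, which is in the spirit of \cite{LP02}. It uses the basic convergence theorem for the algorithm \cite[Theorem 1]{LP02}: \emph{under the present assumptions, almost surely, $\nu_n(f)\to\nu(f)$ for all bounded continuous $f$.}

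We first check that $\sup_n\nu_n(V^2)<+\infty$ a.s. Lemma \ref{lyap} with $\Lambda=\{V_k\ge t\}$ gives $\P[V_k\ge t]\le e^{1-t/C}$, so every moment of $V_k$ is bounded in $k$. By Taylor's formula,
\[
|V_k-V_{k-1}|\le C\big(\gamma_kV_{k-1}+\sqrt{\gamma_kV_{k-1}}\,|U_k|+\gamma_k|U_k|^2\big).
\]
We insert this bound and \eqref{drift} in $V_k^2-V_{k-1}^2=2V_{k-1}(V_k-V_{k-1})+(V_k-V_{k-1})^2$. For $k$ larger than some deterministic $k_0$, we get
\[
\E[V_k^2|\F_{k-1}]-V_{k-1}^2\le\gamma_k\big((C\gamma_k-\alpha_V)V_{k-1}^2+CV_{k-1}\big)\le\gamma_k\Big(C-\frac{\alpha_V}2V_{k-1}^2\Big).
\]
Moreover, $\eta_k:=V_k^2-\E[V_k^2|\F_{k-1}]$ satisfies $\E[\eta_k^2]\le\E[(V_k^2-V_{k-1}^2)^2]\le C\gamma_k$. Since $\sum_k\gamma_k/\Gamma_k^2<+\infty$, the martingale $\sum_k\eta_k/\Gamma_k$ converges a.s., and $\sum_{k\le n}\eta_k=o(\Gamma_n)$ by Kronecker's lemma. Hence, a.s.,
\[
\frac{\alpha_V}2\sum_{k=k_0+1}^n\gamma_kV_{k-1}^2\le V_{k_0}^2+C\Gamma_n+\sum_{k=k_0+1}^n\eta_k=O(\Gamma_n).
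\]

Next, Abel's summation gives
\[
\widetilde\nu_n:=\frac1{\Gamma_n^{(2)}}\sum_{k=1}^n\gamma_k^2\delta_{X_{k-1}}
=\frac1{\Gamma_n^{(2)}}\Big(\gamma_n\Gamma_n\nu_n+\sum_{k=1}^{n-1}(\gamma_k-\gamma_{k+1})\Gamma_k\nu_k\Big).
\]
This is a convex combination of $\nu_1,\dots,\nu_n$ in which the weight of each fixed $\nu_k$ tends to $0$. So, a.s., $\widetilde\nu_n\to\nu$ weakly and $\sup_n\widetilde\nu_n(V^2)<+\infty$.

Finally, $D^4\varphi$ is bounded and continuous. By \eqref{rem}, the identity $\E[Z^{\otimes3}]=0$ and dominated convergence, $\gamma^{-2}R_\gamma\to\Psi$ locally uniformly as $\gamma\to0$. In particular $\Psi$ is continuous and $|\Psi|\le CV$, so $\widetilde\nu_n(\Psi)\to\nu(\Psi)$ a.s. by uniform integrability. Separating the compact set $\{V\le N\}$ from its complement, we also get
\[
\limsup_n\big|\rho_n^{-1}\cB_{n,1}-\widetilde\nu_n(\Psi)\big|\le\frac CN\sup_n\widetilde\nu_n(V^2).
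\]
Letting $N\to+\infty$ proves (3).\hfill$\square$

\section{A refinement in the Coboundary case (Proof of Theorem \ref{cobord})}\label{COB}

Inequality \eqref{key} holds for every event. We may therefore apply it to $\vartheta$ on the deviation event of $\varphi$.

Put $\bar s:=\nu(\tn\sigma^2)^{1/2}\|\nabla\varphi\|_\infty$, $z:=a/(\bar s\sqrt2)$, $e_n:=\delta_n+\chi_n$ and $\Lambda:=\{T_n\ge a\}$. Constants may now depend on $\vartheta$ and $\bar s$. As before we may assume $h<z^2$, so that \eqref{range} holds. Since $\Gamma_n^{-1/2}\le\rho_n/\gamma_1^2$, inequality \eqref{key} for $\vartheta$ gives
\[
\EL\big[\nu_n(\tn\sigma^2)\big]-\nu(\tn\sigma^2)=\EL[\nu_n(\cA\vartheta)]\le C\sqrt{\frac{1+h}{\Gamma_n}}\,(1+e_n)\le Ce_n(1+e_n).
\]
We now use Lemma \ref{mart} with the sharper Lipschitz constant $\ell_k(x)=\sqrt{\gamma_k}\,\|\nabla\varphi\|_\infty\tn{\sigma(x)}$. Instead of \eqref{EM}, we obtain
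\[
\frac{\EL[-M_n]}{\sqrt{\Gamma_n}}\le\|\nabla\varphi\|_\infty\sqrt{2h\,\EL\big[\nu_n(\tn\sigma^2)\big]}\le\bar s\sqrt{2h}\,(1+Ce_n).
\]
The remainders are unchanged, so $z\le\sqrt h+Ce_n\sqrt{1+h}$. This is \eqref{final}, and we conclude as for Theorem \ref{main}.\hfill$\square$

\section{A counterexample on the range of deviations}\label{CEX}

We justify here the correction announced in Remark \ref{compare}. Identify $\R^2$ with $\mathbb C$, take $d=r=2$, and let
\[
b(x)=(-1+4i)x,\qquad\sigma=I_2,\qquad V(x)=1+|x|^2,\qquad\varphi(x)=\sin x^{(1)}+\sin x^{(2)},
\]
where $x^{(1)},x^{(2)}$ are the coordinates of $x$. Let $X_0$ and the $U_k$ be standard Gaussian. Fix $\beta\in(0,1)$, $\theta\in[\frac1{2+\beta},1]$ and $\gamma_k=\gamma_1k^{-\theta}$. The diffusion is an ergodic Ornstein--Uhlenbeck process and $\cA V=-2V+4$. For $\gamma_1$ small, \A{A} and \eqref{GV} hold, and so does the additional step condition of \cite{HMP20}. Also, $\varphi\in\mathcal C^{3,\beta}$ and $\|\sigma\|_\infty^2\|\nabla\varphi\|_\infty^2=2$.

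\begin{prop}
In this example, if $\P[|T_n|\ge a]\le2C_n\exp(-c_na^2/4)$ for all $n\ge1$ and all $a>0$, then $\limsup_nc_n\le1/2$.
\end{prop}

\begin{proof}
The density of $(X_0,\dots,X_{n-1})$ is proportional to $e^{-I_n/2}$, where $I_n$ is the quadratic form
\[
I_n(x_0,\dots,x_{n-1}):=|x_0|^2+\sum_{k=1}^{n-1}\frac{|x_k-x_{k-1}-\gamma_kb(x_{k-1})|^2}{\gamma_k}.
\]
Consider the path $w_k:=e^{4i\Gamma_k}$, with $\Gamma_0:=0$. It satisfies $|w_k-w_{k-1}-\gamma_kb(w_{k-1})|=\gamma_k+O(\gamma_k^2)$, so that $I_n(w)/\Gamma_n\to1$.

Fix $n$ and let $t\to+\infty$. For $0\le k<n$ and $l\in\{1,2\}$, choose an interval $J_{k,l}$ of length $2\pi/3$, all of whose points lie within $2\pi$ of $tw_k^{(l)}$, such that
\[
b^{(l)}(w_k)\cos u\ge\tfrac12|b^{(l)}(w_k)|\qquad\text{for all }u\in J_{k,l}.
\]
The event that $X_k^{(l)}\in J_{k,l}$ for all these $k,l$ has probability $\exp(-t^2I_n(w)/2+O(t))$. On this event,
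\[
\cA\varphi(X_k)\ge\frac t2|b(w_k)|-C\ge2t-C,\qquad0\le k<n .
\]
Since $\cB_{n,\beta}$ is bounded, it follows that $T_n\ge2t\sqrt{\Gamma_n}-O(1)$ there. Comparing the coefficients of $t^2$ in the assumed bound gives $c_n\Gamma_n\le I_n(w)/2$. It remains to let $n\to+\infty$.
\end{proof}

\end{document}
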